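\documentclass[a4paper,11pt,leqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{nosep}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Esp}{\mathbf{E}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Welec}{\mathbb{W}^{\mathrm{elec}}}
\newcommand{\Wint}{\mathbb{W}^{\mathrm{int}}}
\newcommand{\Wew}{\mathbb{W}^{\mathrm{Ew}}}
\newcommand{\Dlog}{\mathcal{D}^{\log}}
\newcommand{\Clog}{C^{\log}}
\newcommand{\Ps}{\mathcal{P}_{s,1}}
\newcommand{\Poi}{\mathbf{\Pi}}
\newcommand{\ent}{\mathsf{ent}}
\newcommand{\Ent}{\mathrm{Ent}}
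\newcommand{\yg}{|y|^{\gamma}}
\newcommand{\cds}{c_{d,s}}
\newcommand{\drd}{\delta_{\R^d}}
\newcommand{\de}{\delta_0^{(\eta)}}
\newcommand{\dv}{\operatorname{div}}

\title{Electric and intrinsic energies of point processes:\\ a proof without screening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lebl\'e's theorem connecting the renormalized (electric) energy of a stationary point process with its intrinsic energy, for logarithmic, Coulomb and Riesz interactions. Both energies are compared with a third one, obtained from Ewald's splitting of the interaction, and the screening construction is not needed. In the non-Coulomb Riesz cases the two energies turn out to be equal. For the one-dimensional logarithmic interaction, a recovery sequence is obtained by adding or deleting points at random in independent blocks.
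\end{abstract}

\section{Introduction}
\subsection{General setting}
\paragraph{The interactions.}
Consider unit charges in $\R^d$, immersed in a uniform background of density $-1$, with one of the pair potentials
\begin{align}
g(x)&=-\log|x|, && d=1, \label{log1}\\
g(x)&=-\log|x|, && d=2, \label{log2}\\
g(x)&=|x|^{-s}, && d-2\le s<d,\quad s>0. \label{riesz}
\end{align}
We put $s=0$ in the logarithmic cases \eqref{log1} and \eqref{log2}. The Coulomb cases are those with $s=d-2$.

\paragraph{Two notions of energy.}
Let $\Ps$ be the set of stationary point processes of intensity $1$. There are two ways to assign an energy per unit volume to $P\in\Ps$; both are recalled in Section~\ref{sec:def}. The \emph{electric} energy $\Welec(P)$ of \cite{SS15,RS16,PS17} is an averaged infimum over the electric fields compatible with a configuration. It governs the microscopic large deviations of the corresponding gases \cite{LS17}. The \emph{intrinsic} energy $\Wint(P)$ of \cite{Leb16} is computed from the pair interactions in large cubes. In the logarithmic cases it comes with a correction $\Dlog(P)$, which measures the variance of the number of points. We write
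\[
\W':=\Wint \ \text{ in case \eqref{riesz}},\qquad \W':=\Wint+\Dlog\ \text{ in the logarithmic cases}.
\]
For $\beta>0$ the associated free energies are $\mathcal F_\beta:=\beta\Welec+\ent$ and $\mathcal F'_\beta:=\beta\W'+\ent$, where $\ent$ is the specific entropy relative to the Poisson process.

\paragraph{The approach by screening.}
The relation between $\Welec$ and $\W'$ was found by Lebl\'e \cite{Leb16}, and it is used for instance in \cite{CL26}. Both halves of his proof rest on the screening lemma of \cite{PS17}, which modifies a configuration and its field near the boundary of a cube so that fields can be glued. The proof also imports the lower semi-continuity of $\Welec$, the existence of optimal stationary fields, and the regularization and phase-space volume estimates of \cite{LS17}. We are not aware of any other proof.

\subsection{Main results}
We reprove the following statement, which is \cite[Theorem 1]{Leb16}. The lower semi-continuous regularization of a functional $f$ on $\Ps$ is $P\mapsto\liminf_{Q\to P}f(Q)$, with $Q=P$ allowed.

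\begin{theo}[Lebl\'e]\label{th:main}
In all the cases \eqref{log1}, \eqref{log2}, \eqref{riesz} one has $\Welec\le\W'$ on $\Ps$. In the non-Coulomb cases, namely \eqref{log1} and \eqref{riesz} with $s>d-2$, the lower semi-continuous regularization of $\W'$ is $\Welec$, and that of $\mathcal F'_\beta$ is $\mathcal F_\beta$, for every $\beta\in(0,+\infty)$.
\end{theo}

\paragraph{An explicit formula for the electric energy.}
Define the Gaussians
\begin{equation}\label{def:p}
p_t(x):=b_s\,t^{-s/2-1}e^{-|x|^2/4t},\qquad b_s:=\frac{2^{-s}}{\Gamma(s/2)}\ \ (s>0),\qquad b_0:=\frac12,
\end{equation}
and split $g$ into a short-range part and a smooth part:
\begin{equation}\label{def:uw}
u_T:=\int_0^Tp_t\,dt,\qquad w_T:=g-u_T\qquad (T>0).
\end{equation}
If $\rho_2$ is the two-point correlation measure of $P$, we set
\begin{equation}\label{def:WT}
\W_T(P):=\int_{\R^d}u_T\,d\rho_2-\int_{\R^d}u_T\,dv-w_T(0),\qquad \Wew(P):=\sup_{T>0}\W_T(P),
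\end{equation}
and call $\Wew$ the \emph{Ewald energy}. The proof of Theorem~\ref{th:main} goes through the next result.

\begin{theo}\label{th:ewald}
In all cases $\Welec=\Wew$ on $\Ps$. In case \eqref{riesz} with $s>d-2$, one also has $\Wint=\Welec$ on $\Ps$.
\end{theo}

Thus no regularization is needed in the non-Coulomb Riesz cases. The method also extends the second assertion of Theorem~\ref{th:main} to the Coulomb cases with $d\ge3$ (Remark~\ref{rem:coulomb}).

\paragraph{Related work.}
The splitting \eqref{def:uw} is Ewald's \cite{Ew21}, and bounding an energy from below by discarding a positive definite part goes back to Onsager \cite{On39}. Petrache and Serfaty \cite{PS20} expressed the renormalized energy of \emph{periodic} configurations through heat kernels. A heat-kernel comparison is also used in \cite{OAI26} to minimize planar renormalized energies. In the plane, Sodin, Wennman and Yakir \cite{SWY} characterized the existence of a stationary electric field by a condition on the spectral measure. Huesmann and Lebl\'e \cite{HL24} showed that this condition is equivalent to finite regularized energy, and to the dyadic summability of the rescaled number variance. Lemmas~\ref{lem:omega} and~\ref{lem:field} below are in the spirit of these two papers, and the convergence argument in the latter lemma is of Kipnis--Varadhan type \cite{KV86}. Pasting independent blocks is a classical device \cite{GZ93}, also used in \cite{Leb16}.

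\paragraph{Plan of the paper and ideas of proof.}
Section~\ref{sec:def} contains the definitions and the textbook facts we rely on. In Section~\ref{sec:prelim} we check that $\Wew$ is lower semi-continuous and controls charge fluctuations.

In Section~\ref{sec:elec} we prove $\Welec=\Wew$ by completing a square. The energy of \emph{any} compatible field equals $\W_{2T}$ plus its squared distance to the field generated through $u_T$, and for a suitable field this distance vanishes as $T\to\infty$.

Section~\ref{sec:conn} deals with $\Wint$. The inequality $\Wew\le\W'$ comes from the positive definiteness of $w_T$, and a Fourier estimate gives the converse in the non-Coulomb Riesz cases. Only case \eqref{log1} requires a construction, and it involves no electric field.

\section{Definitions and notation}\label{sec:def}
\subsection{Point processes and correlations}
Let $C_R:=[-R/2,R/2]^d$. A configuration $\C=\sum_i\delta_{x_i}$ is a locally finite sum of Dirac masses. Configurations carry the vague topology, and their laws carry the weak topology. We write
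\[
\mu:=\C-dx,\qquad \Nn_R:=\C(C_R),\qquad \D_R:=\mu(C_R),\qquad a:=d-s\in(0,2].
\]
The letter $C$ denotes constants that may change from line to line.

For $P\in\Ps$, the measure $\rho_2$ is defined by $\int\phi\,d\rho_2=\Esp\sum_{x_i\in C_1}\sum_{j\ne i}\phi(x_j-x_i)$. We call $P$ \emph{square integrable} if $\Esp\Nn_1^2<\infty$; otherwise $\rho_2(C_2)=+\infty$. For square integrable $P$, the covariance measure $\Gamma:=\delta_0+\rho_2-dv$ is even and translation bounded, and
\begin{equation}\label{cov}
\Esp\Big[\int\phi\,d\mu\int\psi\,d\mu\Big]=\int\Big(\int\phi(x)\psi(x+v)\,dx\Big)d\Gamma(v).
\end{equation}
Let $\hat\phi(\xi):=\int\phi(v)e^{-i\xi\cdot v}dv$. There is a nonnegative translation bounded measure $\sigma$, the spectral measure of $P$, such that
\begin{equation}\label{spec}
\int\phi\,d\Gamma=\int\hat\phi\,d\sigma
\end{equation}
for Schwartz functions $\phi$; see \cite[Chapter 8]{DVJ}. The weight
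\[
\Lambda(\xi):=\prod_{i=1}^d(1+\xi_i^2)^{-1}
\]
is $\sigma$-integrable. By mollification, \eqref{spec} therefore extends to continuous $\phi$ with Gaussian decay and $|\hat\phi|\le C\Lambda$.

\subsection{The electric energy}
Let $k=0$ in the Coulomb cases and $k=1$ otherwise, and let $\gamma:=s-d+2-k\in(-1,1)$. Points of $\R^{d+k}$ are written $X=(x,y)$; if $k=0$ there is no variable $y$ and $\yg=1$. Measures on $\R^d$ are viewed as measures on $\R^d\times\{0\}$, and Lebesgue measure is then denoted by $\drd$. Radial functions such as $g$, $p_t$, $u_T$, $w_T$ are extended radially to $\R^{d+k}$. There is $\cds>0$ such that $-\dv(\yg\nabla g)=\cds\delta_0$.

For $\eta\in(0,1)$ let $f_\eta:=(g-g(\eta))_+$ and $g_\eta:=g-f_\eta$. Then $-\dv(\yg\nabla g_\eta)=\cds\de$, where $\de$ is an even probability measure on the sphere of radius $\eta$.

Fix $1\le p<\frac{d+k}{s+1}$. A field $E\in L^p_{\rm loc}(\R^{d+k},\R^{d+k})$ is \emph{compatible} with $\C$ if $-\dv(\yg E)=\cds\,\mu$. Its truncation $E_\eta:=E-\nabla f_\eta*\C$ then satisfies
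\begin{equation}\label{weak}
\frac1{\cds}\int\yg E_\eta\cdot\nabla\varphi=\int\varphi\,d(\de*\C-\drd)
\end{equation}
for test functions $\varphi$. If $\yg|E_\eta|^2$ is locally integrable, this holds for all compactly supported Lipschitz $\varphi$. With the $[0,+\infty]$-valued seminorm
\[
\|F\|^2:=\limsup_{R\to\infty}\frac1{\cds R^d}\int_{C_R\times\R^k}\yg|F|^2,
\]
one defines
\[
\mathcal W(E):=\lim_{\eta\to0}\big(\|E_\eta\|^2-g(\eta)\big),\qquad \W(\C):=\inf_{E\text{ compatible}}\mathcal W(E),\qquad \Welec(P):=\Esp_P[\W].
\]
As in \cite{Leb16}, we take these objects to be well defined (see \cite{PS17,LS17}). We always compute the limit in $\eta$ along a fixed sequence.

\subsection{The intrinsic energy}
Following \cite{Leb16}, let
\begin{gather*}
\Hh_R(\C):=\iint_{C_R^2\setminus\triangle}g(x-x')\,d\mu(x)\,d\mu(x'),\qquad
\Wint(P):=\liminf_{R\to\infty}\frac{\Esp\,\Hh_R}{R^d},\\
\Dlog(P):=\Clog\limsup_{R\to\infty}\frac{\Esp[\D_R^2]\log R}{R^d}.
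\end{gather*}
Three conventions should be made explicit.
\begin{itemize}
\item Removing the diagonal $\triangle$ means removing the interaction of each point with itself. A multiple point thus has infinite energy, as it does for $\mathcal W$.
\item We set $\W'(P)=+\infty$ whenever $\Dlog(P)=+\infty$.
\item We allow any constant $\Clog\ge1$. The constant of \cite{Leb16} is not specified, but it bounds a boundary term of leading order $4\D_R^2\log R$, so it lies in this range.
\end{itemize}
Let $\tau_R(v):=\prod_i(1-|v_i|/R)_+$. For square integrable $P$,
\begin{equation}\label{tent}
\frac1{R^d}\,\Esp\iint_{C_R^2\setminus\triangle}\phi(x-x')\,d\mu\,d\mu=\int\phi\,\tau_R\,d(\rho_2-dv).
\end{equation}
If $\phi$ is continuous and the diagonal is kept, the right-hand side becomes $\int\phi\,\tau_R\,d\Gamma$.

\subsection{Entropy and ergodic averages}
Let $\Poi$ be the Poisson process of intensity $1$. The relative entropy $\Ent$ is convex, is additive over products, and does not increase when the same Markov kernel is applied to both arguments. The specific entropy
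\[
\ent(P):=\lim_{R\to\infty}R^{-d}\,\Ent(P_{|C_R}\,|\,\Poi_{|C_R})=\sup_{R\ge1}R^{-d}\,\Ent(P_{|C_R}\,|\,\Poi_{|C_R})
\]
is nonnegative and lower semi-continuous on $\Ps$; see \cite{GZ93}.

Every stationary process is a mixture of ergodic ones. We use the ergodic theorem in the following form \cite[Section 12.2]{DVJ}. Suppose that $\C$ is ergodic, and that $M$ is a signed measure on $\R^d$ depending on $\C$ in a measurable and translation covariant way, with $\Esp|M|(C_1)<\infty$. Then almost surely
\[
R^{-d}M(C_R)\to\Esp M(C_1),\qquad\text{and consequently}\qquad |M|(C_R\setminus C_{R-2})=o(R^d).
\]
By truncation, the first limit also holds if $M$ has a nonnegative density of infinite mean.

\section{Preliminary results on the Ewald energy}\label{sec:prelim}
\subsection{Splitting the kernel}
The constants in \eqref{def:p} are such that $g=\int_0^\infty p_t\,dt$ in case \eqref{riesz}, and $g=\int_0^\infty(p_t-p_t(1))\,dt$ in the logarithmic cases. Hence in all cases
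\[
w_T=w_T(0)+\int_T^\infty(p_t-p_t(0))\,dt
\]
is smooth and radially decreasing. By scaling,
\begin{equation}\label{scal}
w_{R^2}=R^{-s}w_1(\cdot/R)\ \text{ in case \eqref{riesz}},\qquad w_{R^2}=w_1(\cdot/R)-\log R\ \text{ otherwise}.
\end{equation}
Gaussians are positive definite. So for a compactly supported signed measure $\nu$ on $\R^{d+k}$,
\begin{equation}\label{pos}
I_T(\nu):=\iint w_T(X-X')\,d\nu\,d\nu\ge0,
\end{equation}
provided, in the logarithmic cases, that $\nu$ has total mass zero.

We write $\psi^v:=\psi(\cdot-v)$ for $v\in\R^d$, and $\langle\phi,\psi\rangle:=\cds^{-1}\int\yg\nabla\phi\cdot\nabla\psi$.

\begin{lem}\label{lem:heat}
The measure $q_t:=\cds^{-1}\yg p_t\,dX$ has mass $1$, and
\begin{equation}\label{heat}
-\dv(\yg\nabla w_T)=\cds\,q_T,\qquad \int p_{t'}^v\,dq_t=p_{t+t'}(v)\quad(v\in\R^d).
\end{equation}
\end{lem}
\begin{proof}
On radial functions, $|y|^{-\gamma}\dv(\yg\nabla\,\cdot)$ acts as the Laplacian in dimension $d+k+\gamma=s+2$. Hence $\dv(\yg\nabla p_t)=\yg\partial_tp_t$, and integrating over $t>T$ gives the first identity. It follows that $-\dv(\yg\nabla u_T)=\cds(\delta_0-q_T)$. Since $u_T$ has Gaussian decay, $q_T$ has mass $1$.

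Let $r=t'/(t+t')$. Under $q_t$ the variables $x$ and $y$ are independent. The mean of $e^{-|x-v|^2/4t'}$ is $r^{d/2}e^{-|v|^2/4(t+t')}$, and that of $e^{-y^2/4t'}$ is $r^{(k+\gamma)/2}$. Multiplying these gives the second identity.
\end{proof}

\subsection{Monotonicity and lower semi-continuity}
If $P$ is not square integrable, then $\W_T(P)=+\infty$ for all $T$. Otherwise, by \eqref{spec},
\begin{equation}\label{def:V}
V(t):=\int p_t\,d\Gamma=C\,t^{a/2-1}\int e^{-t|\xi|^2}d\sigma(\xi)\ge0.
\end{equation}
For $T<T'$ we have $u_{T'}-u_T=w_T-w_{T'}=\int_T^{T'}p_t\,dt$, so that
\begin{equation}\label{mono}
\W_{T'}(P)=\W_T(P)+\int_T^{T'}V(t)\,dt,\qquad \Wew(P)=\W_1(P)+\int_1^\infty V(t)\,dt.
\end{equation}
In particular $\W_T$ increases to $\Wew$, which is bounded below by $-\int u_1\,dv-w_1(0)$.

\begin{lem}\label{lem:lsc}
The functional $\Wew$ is lower semi-continuous on $\Ps$.
\end{lem}
\begin{proof}
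Let $\phi,u\in C_c(\R^d)$ be nonnegative, with $\int\phi=1$. Then $\int u\,d\rho_2$ is the expectation of $\sum_{i\ne j}\phi(x_i)u(x_j-x_i)$, which is a nonnegative continuous function of $\C$. So $\int u\,d\rho_2$ is lower semi-continuous in $P$. Now take the supremum over $u\le u_T$, and then over $T$.
\end{proof}

\subsection{Fluctuation estimates}
For square integrable $P$ and $\ell\ge1$, let
\[
\omega(\ell):=\ell^{a}\int\Lambda(\ell\xi)\,d\sigma(\xi).
\]
By \eqref{cov}, \eqref{spec} and scaling,
\begin{align}
\Big|\int\phi(v/\ell)\,d\Gamma(v)\Big|&\le A\,\ell^s\omega(\ell) &&\text{if }|\hat\phi|\le A\Lambda, \label{om1}\\
\Esp\Big|\int\phi(x/\ell)\,d\mu(x)\Big|^2&\le A\,\ell^{d+s}\omega(\ell) &&\text{if }|\hat\phi|^2\le A\Lambda. \label{om2}
\end{align}
Here $\phi$ is bounded with Gaussian decay, and continuous in \eqref{om1}. In particular $\Esp\D_R^2\le CR^{d+s}\omega(R)$.

\begin{lem}\label{lem:omega}
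Assume that $\Wew(P)<\infty$. Then $\sigma(\{0\})=0$ and $\omega$ is bounded. In the non-Coulomb cases, $\omega(\ell)\to0$ as $\ell\to\infty$. In case \eqref{log1}, $\omega(N)\log N\to0$ along some sequence of integers $N\to\infty$.
\end{lem}
\begin{proof}
By \eqref{def:V} and \eqref{mono}, $\int_{|\xi|\le1}|\xi|^{-a}d\sigma<\infty$. For all $\xi$,
\[
\ell^a\Lambda(\ell\xi)\le\frac{\ell^a}{1+\ell^2|\xi|^2}\le|\xi|^{-a}.
\]
For $|\xi|>1$ some coordinate satisfies $\xi_i^2\ge1/d$, so $\Lambda(\ell\xi)\le C\ell^{-2}\Lambda(\xi)$. Thus $\ell^a\Lambda(\ell\xi)$ has a $\sigma$-integrable majorant independent of $\ell$. If $a<2$, it tends to $0$ for every $\xi\neq0$, and dominated convergence applies.

In case \eqref{log1},
\[
\sum_{N\ge1}\frac{\omega(N)}N=\int\sum_{N\ge1}\frac{d\sigma(\xi)}{1+N^2\xi^2}\le C\int\min(|\xi|^{-1},\xi^{-2})\,d\sigma<\infty.
\]
The last claim follows because $\sum1/(N\log N)$ diverges.
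\end{proof}

\section{The electric energy is the Ewald energy}\label{sec:elec}
\subsection{A necessary condition for finite energy}
We begin with the usual discrepancy argument (compare \cite{PS17}).

\begin{lem}\label{lem:apriori}
Let $P$ be ergodic with finite intensity $\lambda$. If $\lambda\ne1$ or $\Esp\Nn_1^2=\infty$, then $\W=+\infty$ almost surely.
\end{lem}
\begin{proof}
Almost surely, $R^{-d}\Nn_R\to\lambda$ and $R^{-d}\int_{C_R}\C(x+C_1)^2dx\to\Esp\Nn_1^2$. Suppose that such a $\C$ has $\W(\C)<\infty$. Then $\|E_\eta\|<\infty$ for some compatible $E$ and some $\eta$. Let $\chi(X):=\min(1,(2-|X|_\infty)_+)$. For $x\in\R^d$ and $r\ge1$, \eqref{weak} and the Cauchy--Schwarz inequality give
\[
\Big|\int\chi\Big(\frac{X-x}{r}\Big)\,d(\de*\C-\drd)(X)\Big|^2\le Cr^s\int_{(x+C_{4r})\times\R^k}\yg|E_\eta|^2.
\]
Take $x=0$ and $r\to\infty$. The left-hand side is $r^{2d}\big((\lambda-1)\int_{\R^d}\chi+o(1)\big)^2$ and the right-hand side is $O(r^{d+s})$, so $\lambda=1$.

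Taking $r=2$ instead gives $\C(x+C_1)^2\le C+C\int_{(x+C_8)\times\R^k}\yg|E_\eta|^2$. Averaging over $x\in C_R$ and letting $R\to\infty$, we find $\Esp\Nn_1^2<\infty$.
\end{proof}

\subsection{Completing the square}
Let $F_T:=\nabla u_T*\mu$ be the field generated through the short-range kernel.

\begin{prop}\label{prop:square}
Let $P\in\Ps$ be ergodic and square integrable, and let $T>0$. For $P$-almost every $\C$, every field $E$ compatible with $\C$ satisfies
\begin{equation}\label{square}
\mathcal W(E)=\W_{2T}(P)+\|E-F_T\|^2.
\end{equation}
\end{prop}
\begin{proof}
Let $\psi:=u_T-f_\eta=g_\eta-w_T$ and $\Phi:=\psi*\mu$. The function $\psi$ is Lipschitz, and both $\psi$ and $\nabla\psi$ have Gaussian decay. So $\Phi$ is a centered, stationary, locally Lipschitz random function with Gaussian decay in $y$.

\textbf{Step 1.} \textit{Expanding the square.}
Apply the ergodic theorem to the projections on $\R^d$ of the measures $\yg|\nabla\Phi|^2dX$, $\yg\Phi^2dX$ and $\Phi\cdot(\de*\C-\drd)$. By \eqref{cov}, almost surely
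\begin{align}
\frac1{\cds R^d}\int_{C_R\times\R^k}\yg|\nabla\Phi|^2&\longrightarrow\int\langle\psi,\psi^v\rangle\,d\Gamma(v),\label{erg1}\\
\frac1{R^d}\int_{C_R\times\R^k}\Phi\,d(\de*\C-\drd)&\longrightarrow\int\Big(\int\psi^v\,d\de\Big)d\Gamma(v).\label{erg2}
\end{align}
To compute the mean in \eqref{erg2} we replaced $\de*\C-\drd$ by $\de*\mu$. This is allowed because their difference is deterministic and $\Phi$ is centered. Moreover, each of the three measures has total variation $o(R^d)$ on the layer $L_R:=(C_R\setminus C_{R-2})\times\R^k$. None of these statements involves $E$.

Now let $E$ be compatible, with $\|E_\eta\|<\infty$. Let $\chi_R(x)$ be a $1$-Lipschitz cutoff equal to $1$ on $C_{R-2}$ and to $0$ outside $C_R$. By the decay in $y$, we may take $\varphi=\chi_R\Phi$ in \eqref{weak}. This gives
\[
\frac1{\cds}\int_{C_R\times\R^k}\yg E_\eta\cdot\nabla\Phi=\int_{C_R\times\R^k}\Phi\,d(\de*\C-\drd)+o(R^d),
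\]
since $\int_{L_R}\yg|E_\eta|(|\Phi|+|\nabla\Phi|)=O(R^{d/2})\,o(R^{d/2})$ by Cauchy--Schwarz. Expanding $|E_\eta-\nabla\Phi|^2$ and using \eqref{erg1} and \eqref{erg2}, we obtain
\begin{equation}\label{pyth}
\|E_\eta\|^2=\|E_\eta-\nabla\Phi\|^2+\int K_\eta\,d\Gamma,\qquad K_\eta(v):=2\int\psi^v\,d\de-\langle\psi,\psi^v\rangle.
\end{equation}
If $\|E_\eta\|=\infty$, both sides are infinite because $\|\nabla\Phi\|<\infty$. So \eqref{pyth} holds for every compatible $E$.

\textbf{Step 2.} \textit{Computing $K_\eta$.}
Suppose that $\phi$ is locally Lipschitz and $-\dv(\yg\nabla\phi)=\cds\nu$ with $\nu\ge0$. Testing against $f_\eta-f_{\eta'}$ and letting $\eta'\to0$ gives Green's formula
\begin{equation}\label{green}
\phi(0)-\int\phi\,d\de=\int f_\eta\,d\nu.
\end{equation}
Since $-\dv(\yg\nabla\psi)=\cds(\de-q_T)$, we have
\[
K_\eta(v)=\int\psi^v\,d\de+\int u_T^v\,dq_T-\int f_\eta^v\,dq_T.
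\]
By \eqref{heat}, the second term is $w_T(v)-w_{2T}(v)$. By evenness and \eqref{green} with $\phi=w_T^v$, we have $\int f_\eta^v\,dq_T=w_T(v)-\int w_T^v\,d\de$. Therefore
\[
K_\eta=h_\eta-w_{2T},\qquad h_\eta(v):=\int g_\eta^v\,d\de.
\]

\textbf{Step 3.} \textit{The limit $\eta\to0$.}
By definition, $h_\eta(0)=g(\eta)$, and $h_\eta(v)\ge g(3\eta)$ for $|v|\le2\eta$. By \eqref{green} with $\phi=g_\eta^v$, we have $h_\eta\le g$, with equality for $|v|\ge2\eta$. Thus $0\le K_\eta\le u_{2T}$ for small $\eta$, and $K_\eta\to u_{2T}$ everywhere, with limit $+\infty$ at the origin. By Fatou's lemma and this upper bound,
\[
\int K_\eta\,d\Gamma-g(\eta)=\int K_\eta\,d\rho_2-\int K_\eta\,dv-w_{2T}(0)\longrightarrow\W_{2T}(P).
\]
Finally, $E_\eta-\nabla\Phi=E-F_T-\nabla(f_\eta*\drd)$. If $k=0$, the last term vanishes. If $k=1$, it is supported in $\{|y|\le\eta\}$ and bounded by
\[
C|y|\int_{\R^d}(|x|^2+y^2)^{-s/2-1}dx=C|y|^{-\gamma},
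\]
so its squared seminorm is $O(\eta^{1-\gamma})$. In both cases $\|E_\eta-\nabla\Phi\|\to\|E-F_T\|$, and \eqref{square} follows from \eqref{pyth}.
\end{proof}

\subsection{An optimal field}
\begin{lem}\label{lem:field}
Let $P\in\Ps$ be ergodic, with $\Wew(P)<\infty$. For $P$-almost every $\C$ there is a compatible field $E$ such that $\|E-F_T\|\to0$ as $T\to\infty$ along the integers.
\end{lem}
\begin{proof}
A stationary random field is determined by its values at $x=0$. Those of finite mean energy thus form the Hilbert space $\mathsf H:=L^2(P\otimes\cds^{-1}\yg dy)$. By the ergodic theorem, $\|G\|=\|G\|_{\mathsf H}$ almost surely for each $G\in\mathsf H$.

Let $T<T'$ and $\psi:=u_{T'}-u_T=w_T-w_{T'}$. By \eqref{heat},
\[
\langle\psi,\psi^v\rangle=\int\psi^v\,d(q_T-q_{T'})=\int_T^{T'}(p_{t+T}-p_{t+T'})(v)\,dt.
\]
Integrating against $\Gamma$ and using $V\ge0$, we get
\[
\|F_{T'}-F_T\|_{\mathsf H}^2=\int_T^{T'}\big(V(t+T)-V(t+T')\big)\,dt\le\int_{2T}^\infty V(t)\,dt.
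\]
By \eqref{mono}, $V$ is integrable at infinity. So $F_T-F_1$ converges in $\mathsf H$ to some $G$, and $E:=F_1+G$ satisfies $\|E-F_T\|^2\le\int_{2T}^\infty V\to0$.

We now check that $E$ is compatible. By \eqref{cov} and \eqref{heat},
\[
-\dv(\yg F_T)=\cds\,\mu-\yg\,(p_T*\mu),\qquad \|p_T*\mu\|_{\mathsf H}^2=V(2T).
\]
Let $T\to\infty$ along a sequence on which $V(2T)\to0$, and use a countable dense family of test functions. This gives $-\dv(\yg E)=\cds\,\mu$ almost surely.

It remains to see that $E\in L^p_{\rm loc}$. This holds for $F_1$, since $\nabla u_1$ is in $L^p$ and has Gaussian decay. If $k=0$, then $p<2$ and $G\in L^2_{\rm loc}$. If $k=1$, then $a<2$. In that case, for $t\ge1$ and any multi-index $\alpha\ne0$, \eqref{spec} and \eqref{def:V} give
\[
\sup_X\Esp|\partial^\alpha p_t*\mu(X)|^2\le C_\alpha t^{a/2-2}V(t).
\]
By Cauchy--Schwarz in $t$, the field $G=\int_1^\infty\nabla p_t*\mu\,dt$ and all its derivatives have bounded second moments. So $G$ is almost surely smooth, by Sobolev embedding.
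\end{proof}

\subsection{Conclusion}
\begin{prop}\label{prop:elec}
In all cases, $\Welec=\Wew$ on $\Ps$.
\end{prop}
\begin{proof}
Let $Q\in\Ps$ be ergodic. We claim that $\W=\Wew(Q)$ holds $Q$-almost surely. If $Q$ is not square integrable, both sides are infinite by Lemma~\ref{lem:apriori}. Otherwise, \eqref{square} for integer $T$ gives $\W\ge\Wew(Q)$. If $\Wew(Q)$ is finite, \eqref{square} also shows that the field of Lemma~\ref{lem:field} has energy $\Wew(Q)$. This proves the claim.

Now let $P=\int Q\,d\pi(Q)$ be the ergodic decomposition of $P\in\Ps$. If almost every $Q$ has intensity $1$, then $\W_T(P)=\int\W_T(Q)\,d\pi$. By monotone convergence,
\[
\Wew(P)=\int\Wew(Q)\,d\pi=\Welec(P).
\]
If not, then $\Welec(P)=+\infty$ by Lemma~\ref{lem:apriori}. Moreover $R^{-d}\D_R$ does not tend to $0$ in $L^2(P)$, so $\Wew(P)=+\infty$ by \eqref{om2} and Lemma~\ref{lem:omega}.
\end{proof}

\section{Connection with the intrinsic energy}\label{sec:conn}
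For square integrable $P\in\Ps$, set
\[
e_R(P):=R^{-d}\,\Esp\,\Hh_R\ \text{ in case \eqref{riesz}},\qquad e_R(P):=R^{-d}\,\Esp\big[\Hh_R+\D_R^2\log R\big]\ \text{ otherwise}.
\]
Let $\mu_R$ be the restriction of $\mu$ to $C_R$. By \eqref{tent},
\begin{equation}\label{HR}
R^{-d}\,\Esp\,\Hh_R=\Big(\int u_T\tau_R\,d(\rho_2-dv)-w_T(0)\Big)+R^{-d}\,\Esp\, I_T(\mu_R).
\end{equation}
By monotone convergence, the bracket tends to $\W_T(P)$ as $R\to\infty$.

\subsection{The lower bound}
\begin{prop}\label{prop:lower}
In all cases, $\Wew\le\W'$ on $\Ps$.
\end{prop}
\begin{proof}
Suppose that $P$ is not square integrable. Then $\Esp\Hh_R=+\infty$ for $R\ge1$ in case \eqref{riesz}, and $\Dlog(P)=+\infty$ in the logarithmic cases. So we may assume that $P$ is square integrable. In case \eqref{riesz}, the result follows from \eqref{HR} and \eqref{pos}.

In the logarithmic cases, $d+k=2$. Let $\nu$ be the uniform probability measure on the circle of radius $R$ in $\R^2$, so that $g*\nu=-\log R$ on the closed disc. Since $w_T=g-u_T\le g$, and $C_R$ is at distance at least $R/4$ from the circle,
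\[
I_T(\nu)\le-\log R,\qquad |w_T*\nu+\log R|\le u_T(R/4)\ \text{ on }C_R.
\]
Expanding the inequality $I_T(\mu_R-\D_R\nu)\ge0$ therefore gives
\[
I_T(\mu_R)+\D_R^2\log R\ge-2u_T(R/4)\,(\Nn_R+R^d)^2.
\]
The expectation of the right-hand side tends to $0$, because $\Esp\Nn_R^2=O(R^{2d})$ and $u_T$ has Gaussian decay. By \eqref{HR}, $\liminf_R e_R(P)\ge\W_T(P)$ for every $T$. Since $\Clog\ge1$, we also have $\liminf_R e_R(P)\le\W'(P)$.
\end{proof}

\subsection{Convergence of the energies in cubes}
\begin{prop}\label{prop:conv}
Assume that $\Wew(P)<\infty$ and that $\omega(\ell)\to0$; the second condition is automatic in the non-Coulomb cases. Then $e_R(P)\to\Wew(P)$ as $R\to\infty$.
\end{prop}
\begin{proof}
In \eqref{HR} take $T=1$ and write $w_1=\int_1^{R^2}p_t\,dt+w_{R^2}$. Using \eqref{scal} and $\int\tau_R\,d\Gamma=R^{-d}\Esp\D_R^2$, we find in all cases
\[
e_R(P)=\W_1(P)+o(1)+\int_1^{R^2}V(t)\,dt-\int_1^{R^2}\!\!\int p_t(1-\tau_R)\,d\Gamma\,dt+R^{-s}\int(w_1\tau_1)(v/R)\,d\Gamma(v).
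\]
In view of \eqref{mono}, it suffices to show that the last two terms tend to $0$.

We have $|\hat\tau_1|\le C\Lambda$, and $w_1$ agrees with a Schwartz function on the support of $\tau_1$. Hence $|\widehat{w_1\tau_1}|\le C\Lambda$, and the last term is $O(\omega(R))$ by \eqref{om1}.

For the other term, let $r\ge1$ and $\phi_r(z):=e^{-|z|^2/4}(1-\tau_r(z))$. With $\zeta(x):=\min(1,|x|/r)$,
\[
1-\tau_r(z)=\sum_{j=1}^d\zeta(z_j)\prod_{i<j}(1-\zeta(z_i)).
\]
The function $e^{-x^2/4}\zeta(x)$ has $L^1$ norm at most $C/r$, and its second derivative is a measure of total variation at most $C/r$. So its Fourier transform is bounded by $Cr^{-1}(1+\xi^2)^{-1}$. It follows that $|\hat\phi_r|\le C\Lambda/r$.

Now $p_t(1-\tau_R)=b_st^{-s/2-1}\phi_r(\cdot/\sqrt t)$ with $r=R/\sqrt t$. By \eqref{om1},
\[
\int_1^{R^2}\Big|\int p_t(1-\tau_R)\,d\Gamma\Big|\,dt\le C\int_1^{R^2}\frac{\omega(\sqrt t)}{R\sqrt t}\,dt=\frac{2C}R\int_1^R\omega(\ell)\,d\ell\longrightarrow0.\qedhere
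\]
\end{proof}

\subsection{A recovery sequence in the one-dimensional logarithmic case}
In case \eqref{log1}, Lemma~\ref{lem:omega} does not exclude $\Dlog(P)=+\infty$. We therefore approximate $P$ by processes with bounded discrepancy.

\begin{prop}\label{prop:rec}
In case \eqref{log1}, let $P\in\Ps$ satisfy $\Wew(P)<\infty$. There is a sequence $P_N\to P$ in $\Ps$ such that $\Dlog(P_N)=0$ and
\[
\limsup_N\Wint(P_N)\le\Wew(P),\qquad\limsup_N\ent(P_N)\le\ent(P).
\]
\end{prop}
\begin{proof}
Let $N\to\infty$ along the integers provided by Lemma~\ref{lem:omega}. Let $\C$ have law $P_{|C_N}$. Write $n$ for its number of points, and put $D:=n-N$ and $\bar D:=\Esp|D|$. By \eqref{om2},
\begin{equation}\label{smallD}
\bar D^2\le\Esp D^2=o(N/\log N).
\end{equation}

\textbf{Step 1.} \textit{Construction.}
If $D>0$, delete a uniformly chosen set of $D$ points of $\C$. If $D<0$, add $|D|$ independent uniform points in $C_N$. The resulting configuration $\C'$ has exactly $N$ points. Place independent copies of $\C'$ in the intervals $jN+C_N$, $j\in\Z$, and translate the whole configuration by a uniform element of $C_N$. Its law $P_N$ belongs to $\Ps$. Under $P_N$ we have $|\D_R|\le2N$ for all $R$, so $\Dlog(P_N)=0$.

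A fixed window $C_r$ meets the end of a block with probability at most $r/N$. It contains an added or deleted point with probability at most $r\bar D/N$. As $P$ is stationary, the restrictions of $P_N$ and $P$ to $C_r$ are within $r(1+\bar D)/N$ in total variation. Hence $P_N\to P$.

\textbf{Step 2.} \textit{Entropy.}
Let $P'$ be the law of $\C'$, and let $\mathbf B$ be the law of $N$ independent uniform points in $C_N$. The Markov kernel $\C\mapsto\C'$ sends $\Poi_{|C_N}$ to $\mathbf B$, and $\mathbf B$ is $\Poi_{|C_N}$ conditioned on $n=N$. Therefore
\[
\Ent(P'|\Poi_{|C_N})=\Ent(P'|\mathbf B)-\log\frac{e^{-N}N^N}{N!}\le\Ent(P_{|C_N}|\Poi_{|C_N})+C\log N.
\]
An interval of length $R$ meets at most $R/N+2$ blocks. By convexity and additivity of $\Ent$,
\[
\ent(P_N)\le N^{-1}\Ent(P'|\Poi_{|C_N})\le\ent(P)+o(1).
\]

\textbf{Step 3.} \textit{Energy of one block.}
For signed measures on $C_N$, let
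\[
J(\nu):=\iint_{C_N^2\setminus\triangle}\log\frac N{|x-x'|}\,d\nu\,d\nu.
\]
The kernel is nonnegative on $C_N^2$. On $C_N$ put $\mu':=\C'-dx$ and $\mu^0:=\C-\frac nNdx$, and let $\theta:=\min(1,N/n)$. Then $J(\mu')=\Hh_N(\C')-N\log N$ and $J(\mu)=\Hh_N(\C)+(D^2-n)\log N$. By Proposition~\ref{prop:conv},
\begin{equation}\label{Jmu}
\Esp J(\mu)+N\log N=N\Wew(P)+o(N).
\end{equation}

If $D>0$, each point survives with probability $\theta$, and each pair with probability at most $\theta^2$. If $D<0$, the added points have intensity $|D|/N$, and their pairs have intensity at most $(|D|/N)^2$. In both cases,
\begin{equation}\label{thin}
\Esp[J(\mu')\,|\,\C]\le\theta^2J(\mu^0).
\end{equation}

Next write $\log(N/|\cdot|)=u_1+(w_1+\log N)$. Using $u_1\ge0$, and \eqref{pos} for the neutral measure $\mu^0$, we get
\[
J(\mu^0)\ge-\frac{2n^2}N\int u_1-n\,(w_1(0)+\log N).
\]
Since $(1-\theta^2)n\le2|D|$ and $(1-\theta^2)n^2/N\le2|D|+D^2/N$, this yields
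\begin{equation}\label{theta}
\theta^2J(\mu^0)\le J(\mu^0)+C\big(|D|\log N+D^2/N\big).
\end{equation}

Finally, let $U(x):=-\mathbf 1_{C_1}(x)\int_{C_1}\log|x-x'|\,dx'$. Since $\mu^0=\mu-\frac DNdx$,
\[
J(\mu^0)=J(\mu)-2D\int U(x/N)\,d\mu(x)+D^2\int U.
\]
The function $U$ has compact support and bounded variation, so $|\hat U|^2\le C\Lambda$. By \eqref{om2} and Cauchy--Schwarz, $\Esp J(\mu^0)=\Esp J(\mu)+o(N)$. Together with \eqref{smallD}--\eqref{theta}, this proves
\begin{equation}\label{block}
\Esp\,\Hh_N(\C')\le N\Wew(P)+o(N).
\end{equation}

\textbf{Step 4.} \textit{Interaction between blocks.}
Independent blocks interact only through their mean charge
\[
\Esp\mu'=\frac{\Esp D_-}{N}\,dx-\Esp[(1-\theta)\C].
\]
The two measures on the right have densities with values in $[0,1]$, and their masses are $\Esp D_-$ and $\Esp D_+$. So $\Esp\mu'$ has a density $m$ on $C_N$ with $|m|\le1$, $\int m=0$ and $\int|m|\le\bar D$. The definition of $\rho_2$ gives
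\[
N\W_T(P_N)=\Esp\Big[\iint_{C_N^2\setminus\triangle}u_T(x-x')\,d\mu'd\mu'-Nw_T(0)\Big]+\sum_{j\ne0}\iint u_T(x-x'+jN)\,m(x)m(x')\,dx\,dx'.
\]
The bracket equals $\Hh_N(\C')-I_T(\mu')$, which is at most $\Hh_N(\C')$ by \eqref{pos}.

Since $0\le\hat u_T(\xi)\le\pi/|\xi|$, the missing term $j=0$ in the sum is nonnegative. Add it, and apply Parseval's identity on $\R/N\Z$. The sum is then at most
\[
\sum_{l\ne0}\frac{|\hat m(2\pi l/N)|^2}{2|l|}\le\bar D^2(1+\log N)+\bar D.
\]
Here we used $|\hat m|\le\bar D$ for $|l|\le N$, and $\sum_l|\hat m(2\pi l/N)|^2=N\int m^2\le N\bar D$ for $|l|>N$. This bound does not depend on $T$, and it is $o(N)$ by \eqref{smallD}. With \eqref{block}, we obtain
\[
\Wew(P_N)\le\Wew(P)+o(1).
\]
The discrepancy of $P_N$ is bounded, so Proposition~\ref{prop:conv} applied to $P_N$ gives $\Wint(P_N)=\Wew(P_N)$. This completes the proof.
\end{proof}

\subsection{Proof of the theorems}
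\begin{proof}[Proof of Theorem~\ref{th:ewald}]
The first assertion is Proposition~\ref{prop:elec}. In case \eqref{riesz} with $s>d-2$, Proposition~\ref{prop:lower} gives $\Wew\le\Wint$, and Proposition~\ref{prop:conv} gives equality whenever $\Wew$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Propositions~\ref{prop:elec} and~\ref{prop:lower} give $\Welec\le\W'$ in all cases. By Lemma~\ref{lem:lsc}, both $\Welec$ and $\mathcal F_\beta$ are lower semi-continuous. Hence
\[
\Welec(P)\le\liminf_{Q\to P}\W'(Q),\qquad\mathcal F_\beta(P)\le\liminf_{Q\to P}\mathcal F'_\beta(Q).
\]
For the reverse inequalities in the non-Coulomb cases, we may assume that $\Welec(P)<\infty$. In case \eqref{riesz} take $Q=P$, by Theorem~\ref{th:ewald}. In case \eqref{log1} take $Q=P_N$, by Proposition~\ref{prop:rec}.
\end{proof}

\begin{remark}\label{rem:coulomb}
The reverse inequalities also hold for $s=d-2$ and $d\ge3$. Let $\Wew(P)<\infty$. For $a=2$, we still have $\ell^a\Lambda(\ell\xi)\to0$ when $\xi$ lies on no coordinate axis. So $\omega\to0$ if $\sigma$ does not charge the axes. Since $\sigma(\{0\})=0$, Fubini's theorem shows that the rotated process $OP$ has this property for almost every rotation $O$. For such $O$, Proposition~\ref{prop:conv} gives $\Wint(OP)=\Wew(OP)=\Wew(P)$. The specific entropy does not depend on the orientation of the cubes, by superadditivity, so $\ent(OP)=\ent(P)$. It remains to let $O$ tend to the identity.
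\end{remark}

\begin{thebibliography}{SWY22}
\bibitem[CL26]{CL26} S.~Chabredier and T.~Lebl\'e. DLR variational principle for the one-dimensional log-gas and another proof of existence of $\mathrm{Sine}_\beta$. arXiv:2611.19271.
\bibitem[DVJ]{DVJ} D.~J. Daley and D.~Vere-Jones. \emph{An Introduction to the Theory of Point Processes}, Vols.~I and~II, second edition. Springer, 2003 and 2008.
\bibitem[Ew21]{Ew21} P.~P. Ewald. Die Berechnung optischer und elektrostatischer Gitterpotentiale. \emph{Ann. Phys.} 369, 1921.
\bibitem[GZ93]{GZ93} H.-O. Georgii and H.~Zessin. Large deviations and the maximum entropy principle for marked point random fields. \emph{Probab. Theory Related Fields} 96, 1993.
\bibitem[HL24]{HL24} M.~Huesmann and T.~Lebl\'e. The link between hyperuniformity, Coulomb energy, and Wasserstein distance to Lebesgue for two-dimensional point processes. arXiv:2404.18588.
\bibitem[KV86]{KV86} C.~Kipnis and S.~R.~S. Varadhan. Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \emph{Comm. Math. Phys.} 104, 1986.
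\bibitem[Leb16]{Leb16} T.~Lebl\'e. Logarithmic, Coulomb and Riesz energy of point processes. \emph{J. Stat. Phys.} 162, 2016. arXiv:1509.05253.
\bibitem[LS17]{LS17} T.~Lebl\'e and S.~Serfaty. Large deviation principle for empirical fields of Log and Riesz gases. \emph{Invent. Math.} 210, 2017. arXiv:1502.02970.
\bibitem[On39]{On39} L.~Onsager. Electrostatic interaction of molecules. \emph{J. Phys. Chem.} 43, 1939.
\bibitem[Op26]{OAI26} OpenAI. Universal optimality of the triangular lattice. Preprint, September 2026, \texttt{github.com/openai/math}.
\bibitem[PS17]{PS17} M.~Petrache and S.~Serfaty. Next order asymptotics and renormalized energy for Riesz interactions. \emph{J. Inst. Math. Jussieu} 16, 2017. arXiv:1409.7534.
\bibitem[PS20]{PS20} M.~Petrache and S.~Serfaty. Crystallization for Coulomb and Riesz interactions as a consequence of the Cohn--Kumar conjecture. \emph{Proc. Amer. Math. Soc.} 148, 2020. arXiv:1908.09714.
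\bibitem[RS16]{RS16} N.~Rougerie and S.~Serfaty. Higher-dimensional Coulomb gases and renormalized energy functionals. \emph{Comm. Pure Appl. Math.} 69, 2016.
\bibitem[SS15]{SS15} E.~Sandier and S.~Serfaty. 2D Coulomb gases and the renormalized energy. \emph{Ann. Probab.} 43, 2015.
\bibitem[SWY22]{SWY} M.~Sodin, A.~Wennman and O.~Yakir. The random Weierstrass zeta function I. Existence, uniqueness, fluctuations. arXiv:2210.09882.
\end{thebibliography}
\end{document}
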